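\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\LM}{\mathrm{LM}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ep}{\varepsilon}

\allowdisplaybreaks

\title[Counting minimally transitive groups]{Sharp exponents for the number of minimally transitive permutation groups}
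\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are at most $2^{(1/2+o(1))n\log(n)}$ minimally transitive permutation groups of degree $n$ up to permutational isomorphism, and at most $2^{(3/2+o(1))n\log(n)}$ minimally transitive subgroups of $S_n$. Both constants are optimal, which answers two questions of Xia and Zheng. Along the powers of a fixed prime $p$, the exact constants are $1/p$ and $1+1/p$. We also show that the number of permutational isomorphism classes is $2^{o(n\log(n))}$ unless $n$ is a bounded multiple of a power of a bounded prime.
\end{abstract}

\maketitle

\section{Introduction}

We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm.

A permutation group is \emph{minimally transitive} if it is transitive and all its proper subgroups are intransitive. Let $f^*(n)$ be the number of minimally transitive subgroups of $S_n$, and let $f(n)$ be the number of their conjugacy classes, that is, of their permutational isomorphism classes. Thus $f(n)\leq f^*(n)\leq n!f(n)$.

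Neumann and Vaughan-Lee~\cite[Lemma~3.1]{NV} showed that $\log(n)$ elements suffice to generate a minimally transitive group of degree $n$. Babai and S\'os~\cite{BS}, who needed to count these groups in their work on vertex-transitive graphs, obtained $f^*(n)\leq2^{(1+o(1))n(\log(n))^2}$. Pyber~\cite{Pyber} reduced the exponent to $O(n\log(n))$ and asked for a sharp bound on $f(n)$. Xia and Zheng~\cite{XZ} recently published Pyber's argument and discovered that its exponent has the right order.

\begin{theorem}[{\cite[Theorems~3.3 and~4.7]{XZ}}]\label{Thm:Known}
\leavevmode
\begin{enumerate}[\rm(a)]
\item \textup{(Pyber)} As $n\to\infty$, we have $f^*(n)\leq2^{(3+\log(3)/3+o(1))n\log(n)}$.
\item \textup{(Xia--Zheng)} If $n\to\infty$ through the powers of a fixed prime $p$, then $f(n)\geq2^{(1/p-o(1))n\log(n)}$.
\end{enumerate}
\end{theorem}

This places the best constant in the exponent, for either function, between $1/2$ and $3.529$. Xia and Zheng asked for the two values~\cite[Questions~5.1 and~5.2]{XZ}. Since then, Su and Xia~\cite{SX} have proved the McKay--Praeger conjecture on vertex-transitive graphs. They count the orbital partitions of minimally transitive groups rather than the groups themselves, and to our knowledge both questions have remained open. Our main result answers them.

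\begin{theorem}\label{Thm:Main}
\leavevmode
\begin{enumerate}[\rm(a)]
\item\label{Main:a} If $n\to\infty$ through the powers of a fixed prime $p$, then
\[
f(n)=2^{(1/p+o(1))n\log(n)}\ \text{ and }\ f^*(n)=2^{(1+1/p+o(1))n\log(n)}.
\]
\item\label{Main:b} If $n\to\infty$ through all integers, then
\[
f(n)\leq2^{(1/2+o(1))n\log(n)}\ \text{ and }\ f^*(n)\leq2^{(3/2+o(1))n\log(n)}.
\]
\end{enumerate}
In particular, the constants $1/2$ and $3/2$ are best possible.
\end{theorem}

We also determine the degrees in which $\log(f(n))$ has order $n\log(n)$.

\begin{theorem}\label{Thm:Degrees}
\leavevmode
\begin{enumerate}[\rm(a)]
\item\label{Deg:a} Fix a prime $p$ and a positive integer $q$ coprime to $p$. If $n=qp^m$ and $m\to\infty$, then
\[
2^{(1/(pq)-o(1))n\log(n)}\leq f(n)\leq2^{(1/p+o(1))n\log(n)}.
\]
\item\label{Deg:b} For each $\ep>0$ there exists $C$ such that $f(n)\leq2^{\ep n\log(n)}$ for every sufficiently large $n$ that is not of the form $qp^m$ with $p$ prime and $p,q\leq C$.
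\end{enumerate}
\end{theorem}

\begin{remark}
The regular cyclic subgroups show that $f^*(n)\geq n!/n^2$. Hence $f(n)=2^{o(n\log(n))}$ and $f^*(n)=2^{(1+o(1))n\log(n)}$ along a set of integers of density one.
\end{remark}

The main step is a bound for $p$-groups which does not involve minimal transitivity. A group is \emph{$d$-generated} if some $d$ elements generate it.

\begin{theorem}\label{Thm:pGroups}
Fix a prime $p$, a positive integer $q$ and $\ep>0$. For all sufficiently large $n$ and $d$, a Sylow $p$-subgroup of $S_n$ contains at most $p^{(1/p+\ep)dn}$ subgroups that are $d$-generated and have at most $q$ orbits.
\end{theorem}

Counting generating tuples gives only $1/(p-1)$ in place of $1/p$. The constant $1/p$ is the one in the theorem of Kov\'acs and Praeger~\cite{KP} that $|P/P'|\leq p^{n/p}$ for every $p$-subgroup $P$ of $S_n$, and their theorem suggested ours.

To prove Theorem~\ref{Thm:pGroups}, we build a transitive $p$-group one layer of an iterated wreath product at a time. As long as certain normal subgroups stay small, a new layer offers very few choices. Once one of them is large, commutators remove at least a proportion $1/p$ of the freedom in every later layer. These savings exactly pay for the one layer at which the transition occurs. Section~\ref{Sec:Modules} contains the linear algebra behind both statements, and Section~\ref{Sec:pGroups} applies it. Section~\ref{Sec:General} deals with arbitrary degrees.

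Theorems~\ref{Thm:Main}\eqref{Main:a} and~\ref{Thm:pGroups} do not depend on the Classification of Finite Simple Groups. The remaining results use it through Theorem~\ref{Thm:CFSG}.

\section{Preliminaries}\label{Sec:Pre}

Groups act on the left, and we put ${}^gu=gug^{-1}$ and $[g,u]=gug^{-1}u^{-1}$. For a module $M$ of a group $F$, let $Z^1(F,M)$ be the group of \emph{cocycles}, that is, of maps $z\colon F\to M$ with $z(gu)=z(g)+gz(u)$. Every cocycle satisfies
\begin{align}
z({}^gu)&=gz(u)+(1-{}^gu)z(g),\label{Eqn:Conj}\\
z([g,u])&=(1-{}^gu)z(g)+[g,u]({}^ug-1)z(u).\label{Eqn:Comm}
\end{align}
For an $\bbF_p$-space $V$ we write $\overline V=V\otimes\Fbar$. Integer vectors are compared coordinatewise. A \emph{box} is a product of finite integer intervals, and a \emph{down-set} of a box is a subset closed under passing to smaller elements of the box.

The next lemma is a special case of the FKG inequality~\cite{FKG}.

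\begin{lemma}\label{Lem:FKG}
Down-sets $I_1$ and $I_2$ of a box $I$ satisfy $|I_1\cap I_2|\geq|I_1||I_2|/|I|$.
\end{lemma}

We also need a standard consequence of B\'ezout's inequality; see~\cite[Proposition~2.3]{HS}.

\begin{lemma}\label{Lem:Bezout}
If $Z\subseteq\Fbar^{\,r}$ is the zero set of a family of polynomials of degree at most $a$, where $a\geq1$, then $Z$ has at most $a^rp^{d\dim(Z)}$ points over $\bbF_{p^d}$.
\end{lemma}

The following tangent space argument, and its combination with point counting, come from the theory of geometric rank~\cite{KMZ}, in particular from the work of Cohen and Moshkovitz~\cite{CM}.

\begin{lemma}\label{Lem:Tangent}
Let $V$ be a finite-dimensional $\Fbar$-space, let $\cE$ be a subspace of $\End(V)$, and suppose that the variety $V_r=\{v\in V\mid\dim(\cE v)=r\}$ is nonempty. Then there are subspaces $X,U\leq V$ and $\cE_0\leq\cE$ such that
\[
\dim(X)\geq\dim(V_r),\quad\dim(U)=\dim(\cE/\cE_0)=r,\quad\cE_0X\subseteq U.
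\]
\end{lemma}

\begin{proof}
Take $v$ on a component of $V_r$ of largest dimension. Put $U=\cE v$, $\cE_0=\{E\in\cE\mid Ev=0\}$ and $X=\{x\in V\mid\cE_0x\subseteq U\}$. For $x\in V$, write $E\mapsto Ex$ as a matrix, using bases in which the matrix for $x=v$ is $\mathrm{diag}(I_r,0)$. The minors of order $r+1$ vanish on $V_r$, and their differentials at $v$ include the entries of the lower right block. Hence $X$ contains the tangent space of $V_r$ at $v$.
\end{proof}

\begin{theorem}\label{Thm:CFSG}
\leavevmode
\begin{enumerate}[\rm(a)]
\item\label{CFSG:a} \textup{(Mar\'oti~\cite{Maroti})} A primitive subgroup of $S_a$ that does not contain $A_a$ has order less than $50a^{\sqrt a}$.
\item\label{CFSG:b} \textup{(Pyber--Shalev~\cite[Theorem~I]{PS})} The primitive subgroups of $S_a$ form $a^{O(\log(a))}$ conjugacy classes.
\item\label{CFSG:c} \textup{(Aschbacher--Guralnick~\cite[Theorem~A]{AG})} If $S$ is a faithful irreducible $\bbF_p$-module of a finite group $G$, then $|H^1(G,S)|<|S|$.
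\end{enumerate}
\end{theorem}

\section{Permutation modules of \texorpdfstring{$p$}{p}-groups}\label{Sec:Modules}

The prime $p$ is fixed in this section and the next. We use the classical description of the Sylow subgroups of symmetric groups by triangular substitutions, together with leading terms in permutation modules, in the spirit of~\cite{BKR}.

\begin{notation}\label{Ntn:W}
For $j\geq0$, let
\[
M_j=\bbF_p[y_1,\ldots,y_j]/(y_1^p-y_1,\ldots,y_j^p-y_j)
\]
be the algebra of functions on $\bbF_p^j$, so that $M_0\subset M_1\subset\cdots$. Let $W_j$ be the group of automorphisms $g$ of $M_j$ with $gy_l-y_l\in M_{l-1}$ for all $l\leq j$. It is a Sylow $p$-subgroup of the symmetric group on $\bbF_p^j$, it has order at most $p^{p^j}$, and $M_j$ is its permutation module. A subgroup of $W_j$ is \emph{full} if, for each $l\leq j$, it contains an element $s_l$ that fixes $y_1,\ldots,y_{l-1}$ and sends $y_l$ to $y_l+1$.

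Let $0\leq h\leq j$. The following terms are understood \emph{relative to $h$}. Let $\Lambda$ be the box of vectors $\beta=(\beta_{h+1},\ldots,\beta_j)$ with $0\leq\beta_l<p$, and denote the unit vectors by $\be_l$. Each $v\in M_j$ is uniquely a sum $\sum_{\beta\in\Lambda}y^\beta v_\beta$ with $v_\beta\in M_h$. Let $\partial_l$ be formal differentiation of this expression with respect to $y_l$. For an integer vector $\beta$, put
\[
\wt(\beta)=\sum_l\beta_l\omega_l,\quad\text{where }\omega_l=(4p)^{l-h-1}.
\]
This function is injective on $\Lambda-\Lambda$. The \emph{weight} $\wt(v)$ is the largest $\wt(\beta)$ with $v_\beta\neq0$, and $\wt(0)=-\infty$. The notation $v=y^\beta a+\cdots$ means that $\wt(v-y^\beta a)<\wt(\beta)$. A linear operator has \emph{depth at least $c$} if it lowers every weight by at least $c$.

Let $1\neq g\in W_j$ act trivially on $M_h$. Take the least $l$ with $gy_l\neq y_l$, and write $gy_l-y_l=y^\alpha a+\cdots$ with $0\neq a\in M_h$. We call $\omega_l-\wt(\alpha)$ the \emph{level} of $g$ and $a$ its \emph{coefficient}. The identity has level $\infty$. Let $W_j(c)$ be the set of elements that act trivially on $M_h$ and have level at least $c$.
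\end{notation}

Every transitive $p$-group of degree $p^j$ is permutationally isomorphic to a full subgroup of $W_j$. To see this, take a central element of order $p$, apply induction to the action on its orbits, and label each orbit by $\bbF_p$ so that the element acts as translation by $1$.

\begin{lemma}\label{Lem:Level}
Under Notation~$\ref{Ntn:W}$, the following hold.
\begin{enumerate}[\rm(a)]
\item For $g\in W_j$ and $v\in M_h$, we have $g(y^\beta v)=y^\beta g(v)+\cdots$.
\item Let $g,l,\alpha,a$ be as in the definition of level. Then the level $c$ of $g$ satisfies $3\omega_l/4<c\leq\omega_l$, the operator $g-1$ has depth at least $c$, and $g-1-y^\alpha a\,\partial_l$ has depth greater than $c$.
\item Each $W_j(c)$ is normal in $W_j$, and taking coefficients embeds the quotient $W_j(c)/W_j(c+1)$ in $M_h$ as a $W_j$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l>h$, every element of $M_{l-1}$ has weight less than $\omega_l/4$. Thus, when $g(y^\beta v)$ is expanded, each replacement of a factor $y_l$ by $gy_l-y_l$ lowers the weight by more than $3\omega_l/4$. Reduction by the relations $y_l^p=y_l$ does not raise weights. This gives~(a). In~(b), the terms with two replacements, or with a replacement of a later variable, lose more than $\omega_l$, and the remaining terms of $g-1$ form the operator $(gy_l-y_l)\partial_l$. For~(c), note that the level determines $l$ and $\alpha$, and that $g\mapsto gy_l-y_l$ is an equivariant homomorphism on the subgroup acting trivially on $M_{l-1}$.
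\end{proof}

\begin{notation}\label{Ntn:Const}
Let $\eta=1+1/2+\cdots+1/p$. Choose $\beta$ uniformly from $\{0,\ldots,p-1\}$ and then $\sigma$ uniformly from $\{0,\ldots,\beta\}$. The law of $\sigma$ is $\pi_i=p^{-1}\sum_{l=i+1}^p1/l$, with entropy $H=-\sum_i\pi_i\ln(\pi_i)$. Fix real numbers $\kappa_0$ and $\kappa$ such that
\[
\sqrt{p\eta}<\kappa_0<\kappa<\exp(H).
\]
\end{notation}

Such numbers exist. For $p=2,3,5$, the number $\exp(2H)$ exceeds $3.07$, $6.0$, $14.6$, while $p\eta$ equals $3$, $11/2$, $137/12$, respectively. For $p\geq7$ we use
\[
\exp(H)\geq\Big(\sum_i\pi_i^2\Big)^{-1}=\frac{p^2}{2p-\eta}.
\]
For $p=7,11$ this gives $\exp(2H)>18.4,\,40$, while $p\eta<18.2,\,34$. For $p\geq13$ it gives $\exp(2H)>p^2/4>p\eta$.

For the rest of this section, $G$ is a full subgroup of $W_h$, we put $M=M_h$ and $T=p^h$, and $\cG$ is the linear span of $G$ in $\End(M)$. Weights on $M$ and $\overline M$ are taken relative to $0$, so $\Lambda=\{0,\ldots,p-1\}^h$. For a subspace $X$, let $\LM(X)$ be the set of $\beta\in\Lambda$ such that $X$ contains an element $y^\beta+\cdots$. Then $|\LM(X)|=\dim(X)$. For $\sigma\in\Lambda$, put $E_\sigma=\prod_l(s_l-1)^{\sigma_l}\in\cG$. By Lemma~\ref{Lem:Level},
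\begin{equation}\label{Eqn:Symbol}
E_\sigma-\partial^\sigma\text{ has depth greater than }\wt(\sigma).
\end{equation}
Here $\partial^\sigma y^\beta=(\beta)_\sigma\,y^{\beta-\sigma}$, where $(\beta)_\sigma=\prod_l\beta_l(\beta_l-1)\cdots(\beta_l-\sigma_l+1)$ is nonzero in $\bbF_p$ exactly when $\sigma\leq\beta$. In particular, $\LM(A)$ is a down-set for every submodule $A$ of $M$.

\begin{lemma}\label{Lem:Small}
Let $\ep>0$. If $h$ is sufficiently large in terms of $p$ and $\ep$, then at most $p^{\ep T}$ vectors $v\in M$ satisfy $\dim(\cG v)\leq2\kappa^h$.
\end{lemma}

\begin{proof}
Put $r=h^2$ and $D=\lfloor2r\kappa^h\rfloor$, so that $D<T$. The set
\[
Y=\{v\in\overline M\mid\dim(\overline\cG v)\leq D\}
\]
is defined by minors of degree at most $T$. Let $\nu_1,\ldots,\nu_r$ be a basis of $\bbF_{p^r}$ over $\bbF_p$. If $v_1,\ldots,v_r$ are vectors of the kind being counted, then $\sum_i\nu_iv_i\in Y$. By Lemma~\ref{Lem:Bezout}, the number of such vectors is therefore at most $T^{T/r}p^{\dim(Y)}=p^{T/h+\dim(Y)}$. It suffices to prove that $\dim(Y)<\ep T/2$.

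Suppose not. Lemma~\ref{Lem:Tangent} gives subspaces with $\cE_0X\subseteq U$, where $\dim(X)\geq\ep T/2$ and both $\dim(U)$ and $\dim(\overline\cG/\cE_0)$ are at most $D$. For all but at most $D$ vectors $\sigma\in\Lambda$, the space $\cE_0$ contains the sum of $E_\sigma$ and a linear combination of operators $E_{\sigma'}$ with $\wt(\sigma')>\wt(\sigma)$. Let $\cS$ consist of the exceptional $\sigma$ together with $\LM(U)$, so that $|\cS|\leq2D$. By~\eqref{Eqn:Symbol}, if $\beta\in\LM(X)$ and $0\leq\sigma\leq\beta$, then $\sigma\in\cS$ or $\beta-\sigma\in\cS$.

Choose $\beta\in\Lambda$ uniformly, and then $\sigma$ uniformly subject to $0\leq\sigma\leq\beta$. Both $\sigma$ and $\beta-\sigma$ have law $\pi^{\otimes h}$, so $\pi^{\otimes h}(\cS)\geq\ep/4$. The weak law of large numbers, applied to $\sum_l\ln(\pi_{\sigma_l})$, now gives $|\cS|\geq\exp((H-o(1))h)$. This contradicts $|\cS|\leq4h^2\kappa^h$.
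\end{proof}

For a submodule $A$ of $M$, let $A\cG$ be the span of the operators $v\mapsto a\cdot Ev$ with $a\in A$ and $E\in\cG$. The next lemma shows that a large subspace of $A\cG$ cannot map a subspace into a substantially smaller one. The coupling used for $p=2$ was suggested by the coordinate-by-coordinate arguments of~\cite{EWW}.

\begin{lemma}\label{Lem:Rank}
Let $A$ be a nonzero submodule of $M$, let $\cE=A\cG$ and let $\ep>0$. Put
\[
R(A,\ep)=
\begin{cases}
\ep\dim(A)^2\eta^{-h}&\text{if $p$ is odd},\\
(\ep/2)\dim(A)^2\exp\big({-\sqrt{6h/\ep}}\big)&\text{if }p=2.
\end{cases}
\]
If $X,U\leq\overline M$ and $\dim(X)\geq\dim(U)+\ep T$, then $\{E\in\overline\cE\mid EX\subseteq U\}$ has codimension at least $R(A,\ep)$ in $\overline\cE$.
\end{lemma}

\begin{proof}
Let $R$ be the codimension, and let $\cA=\LM(A)$. Call $(\beta,\gamma)\in\Lambda^2$ \emph{good} if $\beta\in\LM(X)$ and $\gamma\notin\LM(U)$. A random pair whose two entries are each uniform on $\Lambda$ is good with probability at least $\ep$. For $\delta\in\Lambda-\Lambda$, let $I_\delta$ be the box $\Lambda\cap(\Lambda+\delta)$ and put $\rho(\delta)=|\cA\cap I_\delta|/|I_\delta|$. We first prove that
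\begin{equation}\label{Eqn:Rank}
R\geq\sum_{(\beta,\gamma)\text{ good}}\rho(\gamma-\beta).
\end{equation}

Choose $a^{(\alpha)}=y^\alpha+\cdots\in A$ for $\alpha\in\cA$, and $v^{(\beta)}=y^\beta+\cdots\in X$ for $\beta\in\LM(X)$. The monomials $y^\gamma$ with $\gamma\notin\LM(U)$ form a basis of $\overline M/U$. The dual functionals $\lambda_\gamma$ vanish on $U$, and $\lambda_\gamma$ also vanishes on every element of weight less than $\wt(\gamma)$. Consider the matrix with entries
\[
\lambda_\gamma\big(a^{(\alpha)}E_\sigma v^{(\beta)}\big),
\]
whose rows are indexed by $(\alpha,\sigma)\in\cA\times\Lambda$ and whose columns are indexed by the good pairs. Its rank is at most $R$. By~\eqref{Eqn:Symbol}, the entry is $0$ if $\wt(\alpha-\sigma)<\wt(\gamma-\beta)$, and it is $(\beta)_\sigma$ if $\alpha-\sigma=\gamma-\beta$. So the matrix is block triangular, with one diagonal block for each common difference $\delta$.

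The rows of this block correspond to $\alpha\in\cA\cap I_\delta$. Its columns correspond to the set $J_\delta$ of $\gamma\in I_\delta$ with $(\gamma-\delta,\gamma)$ good. Write $\delta=\delta^+-\delta^-$ for the decomposition into positive and negative parts. The entries are
\[
(\gamma-\delta)_{\alpha-\delta}=(\gamma-\delta)_{\delta^-}\cdot(\gamma-\delta^+)_{\alpha-\delta^+},
\]
and the first factor is nonzero and independent of $\alpha$. The set $(\cA\cap I_\delta)-\delta^+$ is a down-set of the box $I_\delta-\delta^+$, whose least element is $0$. Hence the rank of the block is the dimension of the space of functions on $J_\delta-\delta^+$ spanned by the monomials with exponents in this down-set. For any term order, the standard monomials of the vanishing ideal of $J_\delta-\delta^+$ are linearly independent on that set, and their exponents form a down-set of size $|J_\delta|$ in the same box. By Lemma~\ref{Lem:FKG}, the block has rank at least $\rho(\delta)|J_\delta|$. This proves~\eqref{Eqn:Rank}.

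Suppose that $p$ is odd. For each $\theta\in\Lambda$, at least $\ep T$ good pairs satisfy $\gamma\equiv\beta+\theta\pmod p$. For such a pair, each side of $I_{\gamma-\beta}$ is either the corresponding side $[\theta_l,p-1]$ of $I_\theta$ or the lower interval $[0,\theta_l-1]$. As $\cA$ is a down-set,
\[
\rho(\gamma-\beta)\geq\rho(\theta)\geq|\{\alpha\in\cA\mid\alpha\geq\theta\}|/T.
\]
Summing over $\theta$ and using the Cauchy--Schwarz inequality, we obtain
\[
R\geq\ep\sum_{\alpha\in\cA}\prod_l(\alpha_l+1)\geq\ep|\cA|^2\eta^{-h}.
\]

Now let $p=2$. We generate random vectors $\alpha,\sigma,\beta,\gamma$ one coordinate at a time. At step $l$, let $\mu_l$ be the conditional law of the $l$th coordinate of a uniform element of $\cA$, given that its earlier coordinates are $\alpha_1,\ldots,\alpha_{l-1}$. Draw $\alpha_l$ and $\sigma_l$ independently from $\mu_l$. If they differ, set $\beta_l=\sigma_l$ and $\gamma_l=\alpha_l$. Otherwise let $\beta_l=\gamma_l$ be a fresh uniform bit. Given the past, each of $\beta_l$ and $\gamma_l$ is uniform. Thus $(\beta,\gamma)$ is good with probability at least $\ep$. The sum
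\[
S=\sum_l\big(\ln(\mu_l(\sigma_l))-\ln(\mu_l(\alpha_l))\big)
\]
consists of martingale differences of variance at most $3$. By Chebyshev's inequality, with probability at least $\ep/2$ the pair $(\beta,\gamma)$ is good and $S\leq\sqrt{6h/\ep}$.

An outcome is determined by $(\alpha,\beta,\gamma)$, and it has $\alpha\in\cA\cap I_{\gamma-\beta}$. Since $\prod_l\mu_l(\alpha_l)=1/|\cA|$, its probability is $\exp(S)|\cA|^{-2}|I_{\gamma-\beta}|^{-1}$. Hence~\eqref{Eqn:Rank} gives $\ep/2\leq\exp(\sqrt{6h/\ep})|\cA|^{-2}R$, as required.
\end{proof}

\begin{lemma}\label{Lem:Sum}
Let $A$, $\cE$ and $\ep$ be as in Lemma~$\ref{Lem:Rank}$, and let $\cE_1,\ldots,\cE_d$ be subspaces of $\cE$, each of codimension less than $R(A,\ep)-T$. Then
\[
\sum_{v_1,\ldots,v_d\in M}|\cE_1v_1+\cdots+\cE_dv_d|^{-d}\leq4^Tp^{\ep dT}.
\]
\end{lemma}

\begin{proof}
For $\boldsymbol\lambda=(\lambda_1,\ldots,\lambda_d)\in(M^*)^d$, let $n_t(\boldsymbol\lambda)$ be the number of $v\in M$ such that every $\lambda_i$ vanishes on $\cE_tv$. A subspace $U$ of $M$ is annihilated by exactly $p^{dT}|U|^{-d}$ tuples $\boldsymbol\lambda$. So, by H\"older's inequality, the sum in question is
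\[
p^{-dT}\sum_{\boldsymbol\lambda}\prod_{t=1}^dn_t(\boldsymbol\lambda)\leq p^{-dT}\max_t\sum_{\boldsymbol\lambda}n_t(\boldsymbol\lambda)^d.
\]
Fix $t$, and let $Z$ be the variety of pairs $(v,\lambda)\in\overline M\times\overline M^*$ with $\lambda(\cE_tv)=0$. A basis of $\bbF_{p^d}$ over $\bbF_p$ turns $d$-tuples of vectors over $\bbF_p$ into vectors over $\bbF_{p^d}$. This shows that $\sum_{\boldsymbol\lambda}n_t(\boldsymbol\lambda)^d$ is at most the number of $\bbF_{p^d}$-points of $Z$. As $Z$ is defined by quadrics in $2T$ variables, Lemma~\ref{Lem:Bezout} bounds this number by $4^Tp^{d\dim(Z)}$.

It remains to show that $\dim(Z)<(1+\ep)T$. Apply Lemma~\ref{Lem:Tangent} to $\overline\cE_t$. In its notation, $\dim(Z)=\dim(V_r)+T-r$ for some $r\leq T$. If this were at least $(1+\ep)T$, we would have $\cE_0X\subseteq U$ with $\dim(X)\geq\dim(U)+\ep T$ and $\dim(\overline\cE/\cE_0)<R(A,\ep)$. This is excluded by Lemma~\ref{Lem:Rank}.
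\end{proof}

\section{Proof of Theorem~\ref{Thm:pGroups}}\label{Sec:pGroups}

We count homomorphisms $\phi$ from a free group $F$ of rank $d$, giving each the weight $|\phi(F)|^{-d}$. To allow for several orbits, we work relative to a normal subgroup $F_0$.

\begin{notation}\label{Ntn:F}
Fix $0<\ep<1$, $C\geq1$ and an integer $k\geq\ep^{-2}$. Let $d\geq(2k+3)/\ep$, and let $m$ be sufficiently large in terms of $p$, $\ep$, $C$ and $k$. Put $h=m-2k$ and $T=p^h$. From now on, weights and levels are relative to $h$.

Let $F$ be free on $x_1,\ldots,x_d$, and let $F_0$ be a normal subgroup of $F$ of index at most $p^{Cp^m}$. Call a homomorphism $\phi_j\colon F\to W_j$ \emph{full} if its image is full, and write $\phi_l$ for the induced homomorphism to $W_l$ when $l\leq j$. For each full $\phi_l$, choose once and for all a word $s_l\in F$ that fixes $y_1,\ldots,y_{l-1}$ and sends $y_l$ to $y_l+1$. Let $N_{w,t}$ be the normal closure of $[s_w,x_t]$ in $F$. For $j\geq h+k$, call $\phi_j$ \emph{thick} if
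\[
|\phi_j(N_{w,t})|>p^{\kappa^h}\quad\text{for some $w\in\{h+1,\ldots,h+k\}$ and some $t$.}
\]

The lifts $\phi_{j+1}$ of $\phi_j$ correspond to the cocycles $z\in Z^1(F,M_j)$ through $\phi_{j+1}(g)y_{j+1}=y_{j+1}+z(g)$. The values $z(x_t)$ are arbitrary and determine $z$. Put
\[
K(z)=z(F_0\cap\Ker(\phi_j)),
\]
a subspace of $M_j$. Then
\begin{equation}\label{Eqn:Order}
|\phi_{j+1}(F_0)|=|\phi_j(F_0)|\,|K(z)|.
\end{equation}
\end{notation}

In the next three lemmas, $h+k\leq j<m$ and a full $\phi_j$ is fixed. The level of a word means the level of its image under $\phi_j$, and $\cG$ is the span of $\phi_h(F)$ in $\End(M_h)$, regarded as an additive group. For $\beta\in\Lambda$, put $z_\beta=(z(x_1)_\beta,\ldots,z(x_d)_\beta)\in M_h^d$. Call a cocycle $\zeta$ \emph{$\beta$-bounded} if $\zeta(s_l)=0$ for $h<l\leq j$, and $\zeta_\gamma=0$ whenever $\wt(\gamma)>\wt(\beta)$. All values of such a cocycle have weight at most $\wt(\beta)$.

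\begin{lemma}\label{Lem:Capture}
Let $h<w\leq j$, and let $\Pi_{w,t}$ be the subgroup of $N_{w,t}\times\cG$ generated by the pairs $({}^g[s_w,x_t],\phi_h(g))$ with $g\in F$. Then $\Pi_{w,t}$ projects onto $\cG$, and every element of $N_{w,t}$ has level greater than $3p\omega_w$. If $\zeta$ is $\beta$-bounded with $\beta_w\geq1$, then
\[
\zeta(u)=\beta_w\,y^{\beta-\be_w}E\big(\zeta(x_t)_\beta\big)+\cdots\quad\text{for all }(u,E)\in\Pi_{w,t}.
\]
\end{lemma}

\begin{proof}
The first assertion is clear. Since $\phi_w(s_w)$ is central in $W_w$, the group $N_{w,t}$ acts trivially on $M_w$, and Lemma~\ref{Lem:Level} gives the bound on levels. Every conjugate of $s_w$ has level $\omega_w$ and coefficient $1$. As $\zeta(s_w)=0$, it follows from~\eqref{Eqn:Comm} that the formula holds for $([s_w,x_t],1)$. It then holds for all the generators by~\eqref{Eqn:Conj}, because the term $(1-{}^gu)\zeta(g)$ has weight less than $\wt(\beta)-3p\omega_w$. Finally, $N_{w,t}$ acts trivially on $M_h$, so the pairs satisfying the formula form a subgroup.
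\end{proof}

\begin{lemma}\label{Lem:Thin}
At most $p^{3\ep dp^j}$ lifts of $\phi_j$ are not thick.
\end{lemma}

\begin{proof}
There are at most $p^{2kp^j}\leq p^{\ep dp^j}$ choices for the values $z(s_l)$ with $h<l\leq j$. Fix them, and choose the tuples $z_\beta$ in decreasing order of weight. A proportion $p^{-k}\leq\ep$ of the $\beta\in\Lambda$ have $\beta_{h+1}=\cdots=\beta_{h+k}=0$. For these we allow all $p^{dT}$ values of $z_\beta$.

Suppose that $\beta_w\geq1$ for some $w\leq h+k$. Let $z$ and $z'$ agree with the choices made so far and give lifts that are not thick. Then $\zeta=z-z'$ is $\beta$-bounded. For each $t$, the pairs $(u,E)\in\Pi_{w,t}$ with $u$ in the kernels of both lifts form a subgroup of index at most $p^{2\kappa^h}$. These pairs have $\zeta(u)=0$, and so $E(\zeta(x_t)_\beta)=0$ by Lemma~\ref{Lem:Capture}. Hence $\cG\zeta(x_t)_\beta$ has dimension at most $2\kappa^h$. By Lemma~\ref{Lem:Small}, there are at most $p^{\ep dT}$ possibilities for $z_\beta$. Since $T|\Lambda|=p^j$, the lemma follows.
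\end{proof}

\begin{lemma}\label{Lem:Thick}
If $\phi_j$ is thick, then
\[
\sum_{z\in Z^1(F,M_j)}|K(z)|^{-d}\leq p^{(1-1/p+3\ep)dp^j}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a large module.}
For an integer $c$, let $Q(c)$ be the maximum of
\[
\log_p\big|\phi_j(N_{w,t}):\phi_j(N_{w,t})\cap W_j(c+\omega_w+1)\big|
\]
over $h<w\leq h+k$ and $1\leq t\leq d$. Then $Q(-\omega_j)=0$ and $Q(\omega_j)>\kappa^h$. The number $\tau=(\kappa/\kappa_0)^{1/(2(4p)^{2k})}$ exceeds $1$ and does not depend on $h$. Take the largest $c\leq\omega_j$ with $Q(c-1)\leq\tau^{-h}Q(c)$. Then $c>-\omega_j$, and so $Q(c)\geq\tau^{-2\omega_jh}Q(\omega_j)\geq\kappa_0^h$.

Let $(w^*,t^*)$ attain the maximum $Q(c)$, and put $u^*=[s_{w^*},x_{t^*}]$. Together with $0$, the coefficients of the elements of $N_{w^*,t^*}$ of level $c+\omega_{w^*}$ form a submodule $A$ of $M_h$. It has dimension at least $Q(c)-Q(c-1)\geq Q(c)/2$. Therefore
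\begin{equation}\label{Eqn:Gap}
\dim(A)\geq\kappa_0^h/2\ \text{ and }\ Q(c-1)\leq2\tau^{-h}\dim(A).
\end{equation}
As in the definition of level, write
\begin{equation}\label{Eqn:c}
c+\omega_{w^*}=\omega_i-\wt(\alpha),
\end{equation}
where $h<i\leq j$ and $\alpha\in\Lambda$ is supported on indices less than $i$. Call a cocycle \emph{$\beta$-admissible} if it is $\beta$-bounded and vanishes on $u^*$.

We claim that for each nonzero $a\in A$ there is a word $b_a$ of level $\omega_i$ and coefficient $a$ such that, for every $\beta$ and every $\beta$-admissible $\zeta$,
\begin{equation}\label{Eqn:ba}
\wt(\zeta(b_a))<\wt(\beta)-3p\omega_{w^*}-\wt(\alpha).
\end{equation}
Start with $b\in N_{w^*,t^*}$ of level $\omega_i-\wt(\alpha)$ and coefficient $a/\prod_l\alpha_l!$. Since $\zeta(u^*)=0$, equation~\eqref{Eqn:Conj} and Lemma~\ref{Lem:Capture} give $\wt(\zeta(b))<\wt(\beta)-3p\omega_{w^*}$. Now replace $b$ by $[s_l,b]$, doing this $\alpha_l$ times for each $l$. Each replacement applies $s_l-1$ to the function $by_i-y_i\in M_{i-1}$. By~\eqref{Eqn:Comm}, it also lowers the weight of $\zeta(b)$ by at least $\omega_l$. The resulting word has the required properties.

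\smallskip
\emph{Step 2: a matching.}
We define a subset $\Lambda'$ of $\Lambda$ and an injection $\Lambda'\to\Lambda$ of the form
\[
\beta\mapsto\beta'=\beta-\be_i-\be_{w},\quad\text{where }w=w(\beta).
\]
If $p$ is odd, let $\Lambda'=\{\beta\mid\beta_i\geq2\}$ and $w=i$. If $p=2$, partition the Boolean lattice on $\{h+1,\ldots,h+k\}\setminus\{i\}$ into symmetric chains~\cite{BTK}. Let $\Lambda'$ consist of those $\beta$ with $\beta_i=1$ whose restriction to these coordinates is not the bottom of its chain. Let $w$ be the coordinate that is removed in passing to the predecessor in the chain. The bottoms of the chains make up a proportion at most $(k-1)^{-1/2}$ of the lattice. Since $2/p\leq1-1/p$ for odd $p$, in both cases
\begin{equation}\label{Eqn:Match}
|\Lambda\setminus\Lambda'|\leq(1-1/p+\ep)|\Lambda|.
\end{equation}

\smallskip
\emph{Step 3: commutators.}
Put $\cE=A\cG$. For $\beta\in\Lambda'$ and $1\leq t\leq d$, let $\Sigma_{\beta,t}$ be the set of pairs $(g,E)\in\Ker(\phi_h)\times\cE$ such that
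\[
\zeta(g)=y^{\beta'}E\big(\zeta(x_t)_\beta\big)+\cdots\quad\text{for every $\beta$-admissible $\zeta$.}
\]
This is a subgroup. We claim that it projects onto $\cE$ if $p$ is odd, and onto a subspace of codimension at most $2\tau^{-h}\dim(A)^2$ if $p=2$.

Let $w=w(\beta)$ and $(u,E)\in\Pi_{w,t}$. If $p=2$, assume also that $u$ has level at least $c+\omega_w$, which restricts $E$ to a subspace of $\cG$ of codimension at most $Q(c-1)$. For $0\neq a\in A$ and $b=b_a$, equation~\eqref{Eqn:Comm} reads
\[
\zeta([b,u])=(1-{}^bu)\zeta(b)+[b,u]({}^ub-1)\zeta(u).
\]
The word ${}^ub$ has level $\omega_i$ and coefficient $a$. By Lemmas~\ref{Lem:Level} and~\ref{Lem:Capture}, the second term equals $\nu\,y^{\beta'}aE(\zeta(x_t)_\beta)+\cdots$, where $\nu=\beta_w(\beta-\be_w)_i$ is nonzero in $\bbF_p$. The first term has smaller weight. Indeed, if $p$ is odd, then $u$ has level greater than $3p\omega_i>2\omega_i$. If $p=2$, then~\eqref{Eqn:c} and~\eqref{Eqn:ba} bound the weight of the first term by
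\[
\wt(\beta)-3p\omega_{w^*}-\wt(\alpha)-c-\omega_w=\wt(\beta')-(3p-1)\omega_{w^*}.
\]
Thus $([b,u],\nu aE)\in\Sigma_{\beta,t}$. For odd $p$ these operators span $\cE$. For $p=2$ they span a subspace of codimension at most $\dim(A)Q(c-1)$. The claim now follows from~\eqref{Eqn:Gap}.

\smallskip
\emph{Step 4: summation.}
Fix the values of $z$ on $u^*$ and on $s_{h+1},\ldots,s_j$, which can be done in at most $p^{(2k+1)p^j}$ ways. Let $\beta\in\Lambda'$. Divide the cocycles with these values into classes according to the tuples $z_\gamma$ with $\wt(\gamma)>\wt(\beta)$. Choose a representative $z^0$ of each class, so that $z-z^0$ is $\beta$-admissible for each $z$ in that class.

The pairs $(g,E)\in\Sigma_{\beta,t}$ with $g\in F_0\cap\Ker(\phi_j)$ and $z^0(g)=0$ form a subgroup of index at most $|F:F_0|\,|W_{j+1}|\leq p^{(C+1)p^{2k}T}$. Let $\cE_t$ be its projection to $\cE$. By Step~3, the codimension of $\cE_t$ in $\cE$ is $O(T)$ for odd $p$, and at most $2\tau^{-h}\dim(A)^2+O(T)$ for $p=2$. Since $\dim(A)^2\geq\kappa_0^{2h}/4$ and $\kappa_0^2>p\eta$, this codimension is less than $R(A,\ep)-T$ when $h$ is large.

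For $\gamma\in\Lambda$, let $K_\gamma(z)=\{v_\gamma\mid v\in K(z),\ \wt(v)\leq\wt(\gamma)\}$, so that $|K(z)|=\prod_\gamma|K_\gamma(z)|$. For the pairs $(g,E)$ just considered, $(z-z^0)(g)=z(g)$ lies in $K(z)$. Hence
\[
K_{\beta'}(z)\supseteq L_\beta(z)\coloneqq\sum_{t=1}^d\cE_t\big(z(x_t)_\beta-z^0(x_t)_\beta\big).
\]
As $\beta\mapsto\beta'$ is injective, $|K(z)|\geq\prod_{\beta\in\Lambda'}|L_\beta(z)|$. The space $L_\beta(z)$ depends only on the tuples $z_\gamma$ with $\wt(\gamma)\geq\wt(\beta)$. We may therefore sum over the tuples $z_\beta$ in increasing order of weight. By Lemma~\ref{Lem:Sum}, each $\beta\in\Lambda'$ contributes a factor of at most $4^Tp^{\ep dT}$. Every other $\beta$ contributes at most $p^{dT}$. With~\eqref{Eqn:Match}, this gives
\[
\sum_z|K(z)|^{-d}\leq p^{(2k+1)p^j}4^{p^j}p^{(1-1/p+2\ep)dp^j}\leq p^{(1-1/p+3\ep)dp^j}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Prop:Weighted}
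Under Notation~$\ref{Ntn:F}$, the sum of $|\phi_m(F_0)|^{-d}$ over all full $\phi_m\colon F\to W_m$ is at most $(k+2)p^{(1/p+4\ep)dp^m}$.
\end{proposition}

\begin{proof}
Every lift of a thick homomorphism is thick. Let $i$ be the least index in $\{m-k,\ldots,m\}$ for which $\phi_i$ is thick, with $i=m+1$ if there is none. Fix $i$, expand $|\phi_m(F_0)|$ by~\eqref{Eqn:Order}, and sum over the successive lifts, beginning with the last.

For the step from $\phi_j$ to $\phi_{j+1}$, we use the trivial bound $p^{dp^j}$ if $j<m-k$ or $j=i-1$. We use Lemma~\ref{Lem:Thin} if $m-k\leq j<i-1$, and Lemma~\ref{Lem:Thick} if $j\geq i$. The steps with $j<m-k$ contribute at most $\ep dp^m$ to the exponent of $p$, and the terms $3\ep dp^j$ contribute at most $3\ep dp^m$. Nothing else remains if $i=m+1$. For $i\leq m$, the remainder is at most
\[
dp^{i-1}+\Big(1-\frac1p\Big)\sum_{j=i}^{m-1}dp^j=dp^{m-1}.
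\]
There are $k+2$ values of $i$.
\end{proof}

\begin{lemma}\label{Lem:Conjugators}
Fix $q$. Let $W$ be a Sylow $p$-subgroup of $S_n$, and let $P\leq W$ have at most $q$ orbits. Then there are $2^{O(n)}$ elements $x\in S_n$ with ${}^xP\leq W$.
\end{lemma}

\begin{proof}
The group $W$ preserves a chain of $O(\log(n))$ partitions, running from the singletons to the orbits of $W$, in which each part is a union of at most $p$ parts of the preceding partition. The stabilizer of this chain in $S_n$ has order at most $q!(p!)^n$. If ${}^xP\leq W$, then $x^{-1}$ maps the chain to a chain of $P$-invariant partitions. It therefore suffices to show that there are $n^{O(\log(n))}$ such partitions.

A $P$-invariant partition is determined by the parts that contain a fixed set of orbit representatives. The stabilizer of the part $\Delta$ containing a point $\xi$ is generated by $P_\xi$ and at most $\log(n)$ of its cosets. Moreover, $\Delta$ is a union of at most $q$ orbits of this stabilizer. This gives the required bound.
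\end{proof}

\begin{proof}[\bf\textup{Proof of Theorem~\ref{Thm:pGroups}}]
Up to conjugacy in $S_n$, a group $P$ being counted lies in $W_{m_1}\times\cdots\times W_{m_r}$ and has full projections, where $r\leq q$ and $p^{m_1}+\cdots+p^{m_r}=n$. There are at most $(n+1)^q$ such sequences $(m_i)$. The proportion of $d$-tuples that generate a $d$-generated $p$-group is at least $\prod_{l\geq1}(1-p^{-l})>1/4$. So the number of groups $P$ for a given sequence is at most $4\sum_\phi|\phi(F)|^{-d}$, where $\phi=(\phi^{(1)},\ldots,\phi^{(r)})$ runs over the tuples of full homomorphisms.

Let $F_i=\bigcap_{l<i}\Ker(\phi^{(l)})$, which has index at most $p^n$ in $F$. Then $|\phi(F)|=\prod_i|\phi^{(i)}(F_i)|$. Sum over $\phi^{(r)},\ldots,\phi^{(1)}$ in turn. If $p^{m_i}\geq\ep n$, apply Proposition~\ref{Prop:Weighted} with $C=1/\ep$. Otherwise there are at most $p^{\ep dn}$ choices for $\phi^{(i)}$. By Lemma~\ref{Lem:Conjugators}, the number of subgroups in the theorem is thus at most $2^{O(n)}p^{(1/p+(q+4)\ep)dn}$. Since $\ep$ is arbitrary and $d$ is large, the theorem follows.
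\end{proof}

\section{Proofs of Theorems~\ref{Thm:Main} and~\ref{Thm:Degrees}}\label{Sec:General}

\begin{proof}[\bf\textup{Proof of Theorem~\ref{Thm:Main}(\ref{Main:a})}]
A minimally transitive group $G$ of degree $n=p^m$ is a $p$-group, because its Sylow $p$-subgroups are transitive. Every maximal subgroup of $G$ is normal and intransitive, and so contains a given point stabilizer. Hence $|G:\Phi(G)|\leq n$ and $G$ is $m$-generated. Theorem~\ref{Thm:pGroups} gives $f(n)\leq2^{(1/p+o(1))n\log(n)}$, and Theorem~\ref{Thm:Known}(b) gives the matching lower bound. By Lemma~\ref{Lem:Conjugators}, the normalizer of $G$ in $S_n$ has order $2^{O(n)}$. Thus $f^*(n)=f(n)2^{(1+o(1))n\log(n)}$.
\end{proof}

For general $n$, we first show that the action on a suitable system of small blocks may be regarded as known. The argument follows the pattern of the count of $d$-generated transitive groups by Jaikin-Zapirain and Pyber~\cite{JZP}. Related estimates for minimally transitive groups appear in~\cite[Section~5]{SX}.

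\begin{lemma}\label{Lem:Top}
For integers $B\geq2$ and $n\geq2$, there is a set $\mathcal T$ of transitive groups with
\[
\log(|\mathcal T|)=O\big(B^{-1/3}n\log(n)+(\log(n))^3\big)
\]
that has the following property. Every minimally transitive group of degree $n$ is permutationally isomorphic to a subgroup of $S_b\wr\overline G$ that maps onto $\overline G$, for some $b\leq B$ and some $\overline G\in\mathcal T$ of degree $n/b$. The implied constant is absolute.
\end{lemma}

\begin{proof}
All the groups considered are $d$-generated with $d=\lfloor\log(n)\rfloor$, by~\cite[Lemma~3.1]{NV}. Let $X$ be transitive of degree $N$, and let $2\leq a\leq n/N$. We claim that, up to permutational isomorphism, there are at most
\begin{equation}\label{Eqn:Step}
2^{O(dN\sqrt a\log(a)+(\log(n))^2)}
\end{equation}
$d$-generated groups $Y\leq S_a\wr X$ that map onto $X$ and whose block stabilizer induces a primitive group $L$ on its block. By Gasch\"utz's lemma~\cite{Gaschutz}, each $Y$ is generated by lifts of a fixed generating $d$-tuple of $X$.

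If $a\leq6$ or $L\not\geq A_a$, we conjugate $Y$ into $L\wr X$. There are then at most $|L|^{dN}$ choices for $Y$, and Theorem~\ref{Thm:CFSG}\eqref{CFSG:a} and~\eqref{CFSG:b} give the claim. So let $a\geq7$ and $L\geq A_a$, and put $K=Y\cap S_a^N$.

If $K=1$, then $Y$ is determined up to permutational isomorphism by the kernel of the epimorphism from a point stabilizer of $X$ to $L$. This kernel is the centralizer of a chief factor of the stabilizer, so there are at most $\log(|X|)\leq n^2$ possibilities.

If $K\neq1$, then the derived subgroup $K'$ is a subdirect subgroup of $A_a^N$. It is therefore a product of $r$ diagonal subgroups, whose supports form an $X$-invariant partition. There are at most $N^{\log(N)}$ such partitions. After conjugating by an element of $S_a^N$, we may assume that each diagonal subgroup consists of the constant tuples on its support. Then $A_a^r\leq Y\leq S_a^r\rtimes X$, leaving at most $2^{dN}$ possibilities. This proves the claim.

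Now take a maximal chain of block systems of a minimally transitive group, with block sizes $1=b_0<b_1<\cdots<b_r=n$. There are $2^{O((\log(n))^2)}$ such sequences. Let $s$ be largest with $b_s\leq B$, and let $\overline G$ be the group induced on the blocks of size $b_s$. We count the groups $\overline G$ by applying~\eqref{Eqn:Step} with $N=n/b_l$ and $a=b_l/b_{l-1}$ for $l=r,\ldots,s+1$. The lemma follows because $\sum_{l>s}\log(b_l)/\sqrt{b_l}=O(B^{-1/3})$.
\end{proof}

Suppose that $G\leq S_b\wr\overline G$ is minimally transitive and maps onto $\overline G$, where $\overline G$ has degree $N=n/b$. Any subgroup $G_1$ of $G$ that maps onto $\overline G$ has at most $b$ orbits and satisfies $G=G_1(G\cap S_b^N)$. By adjoining elements of $G\cap S_b^N$ that merge orbits, we see that
\begin{equation}\label{Eqn:Complete}
G\text{ is generated by $G_1$ and at most $b$ elements of $S_b^N$.}
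\end{equation}
For bounded $b$, each $G_1$ thus accounts for only $2^{O(n)}$ groups $G$.

\begin{proof}[\bf\textup{Proof of Theorem~\ref{Thm:Degrees}(\ref{Deg:a})}]
If $P$ is minimally transitive of degree $p^m$, then so is $P\times C_q$ in its product action of degree $n$. We recover $P$ as the group induced by the Sylow $p$-subgroup on one of its orbits. Hence $f(n)\geq f(p^m)$, which gives the lower bound.

For the upper bound, fix $B$, a group $\overline G$ as in Lemma~\ref{Lem:Top}, and a Sylow $p$-subgroup $\overline P$ of $\overline G$. Let $G\leq S_b\wr\overline G$ be minimally transitive and map onto $\overline G$. Choose a Sylow $p$-subgroup of $G$ that maps onto $\overline P$. Its orbits have length divisible by $p^m$, so there are at most $q$ of them. Let $P$ be minimal among its subgroups with the same orbits.

Each maximal subgroup of $P$ is intransitive on some $P$-orbit, and so contains the stabilizers of the points of that orbit. An orbit of length $\ell$ accounts in this way for at most $(\ell-1)/(p-1)$ maximal subgroups. Hence $|P:\Phi(P)|\leq n$, and $P$ is $\lfloor\log_p(n)\rfloor$-generated. It lies in one of the $2^{O(n)}$ Sylow $p$-subgroups of $S_b\wr\overline P$. By Theorem~\ref{Thm:pGroups}, there are at most $2^{(1/p+o(1))n\log(n)}$ possibilities for $P$.

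Since $G$ is minimally transitive, it is generated by $P$ and $q$ further elements. In particular, $\overline G$ is generated by the image of $P$ and $q$ further elements. Fix such elements of $\overline G$ depending only on $P$ and $\overline G$, and lift them to $G$. There are at most $(b!)^{qN}$ possibilities for the lifts, and with $P$ they generate a subgroup $G_1$ that maps onto $\overline G$. By~\eqref{Eqn:Complete} and Lemma~\ref{Lem:Top},
\[
f(n)\leq2^{(1/p+O(B^{-1/3})+o(1))n\log(n)}.
\]
As $B$ is arbitrary, the proof is complete.
\end{proof}

The remaining degrees are handled by a bound on cocycles. It rests on the relation between first cohomology and complemented chief factors~\cite{AG}, and on the kind of reasoning used to bound the number of generators of a minimally transitive group~\cite{Tracey}.

\begin{lemma}\label{Lem:Cocycles}
Let $G$ be minimally transitive of degree $n$. There are integers $\delta(S)\geq0$, indexed by the isomorphism types of irreducible $G$-modules $S$ over finite prime fields, such that $\sum_S\delta(S)\leq\log(n)$ and
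\[
|Z^1(G,S)|\leq|S|^2\min\{|S|^{\delta(S)},\,n|S|\}.
\]
\end{lemma}

\begin{proof}
Let $C=\Cen_G(S)$, and let $\cH\leq\mathrm{Hom}_G(C,S)$ consist of the restrictions of cocycles to $C$. Let $\delta(S)$ be the dimension of $\cH$ over the field $\End_G(S)$, so that $|\cH|\leq|S|^{\delta(S)}$. By Theorem~\ref{Thm:CFSG}\eqref{CFSG:c}, $|Z^1(G,S)|\leq|S|^2|\cH|$.

Fix a point $\xi$. If a cocycle $z$ restricts to a nonzero $\varphi\in\cH$, then $D=\{g\in G\mid z(g)=0\}$ is a proper subgroup, and so $DG_\xi\neq G$. On the other hand, $DJ=G$ for every subgroup $J\leq C$ with $z(J)=S$. Hence $\varphi(C_\xi)\neq S$, and there is a nonzero linear functional $\chi$ on $S$ such that $\chi\varphi$ vanishes on $C_\xi$. At most $|C:C_\xi|\leq n$ homomorphisms from $C$ to the prime field vanish on $C_\xi$. Moreover, $\chi\varphi$ determines $\varphi$ up to $\End_G(S)^\times$, since $\Ker(\varphi)$ is the core of $\Ker(\chi\varphi)$ in $G$. Thus $|\cH|\leq n|S|$.

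Finally, take a chief series $1=J_0<\cdots<J_r=G$, and let $\cH_i$ consist of the elements of $\cH$ that vanish on $C\cap J_i$. Suppose that $z$ restricts to an element of $\cH_{i-1}\setminus\cH_i$. Then $J_i/J_{i-1}\cong S$ as $G$-modules, so $J_i\leq C$ and $\cH_{i-1}/\cH_i$ has dimension $1$. Also $J_{i-1}\leq D$ and $DJ_i=G$, which forces $J_{i-1}G_\xi<J_iG_\xi$. This strict inclusion holds for at most $\log(n)$ indices $i$, and each such $i$ arises from at most one type $S$.
\end{proof}

\begin{proof}[\bf\textup{Proof of Theorem~\ref{Thm:Degrees}(\ref{Deg:b})}]
Choose $B$ so that the set in Lemma~\ref{Lem:Top} has size at most $2^{(\ep/4)n\log(n)}$ for large $n$, and put $\ell=\log(B!)$. Choose an integer $s\geq2$ with $\ell/\log(s)\leq\ep/4$, and then an integer $q_1$ with
\[
\ell\,s!\,B\log(s)/q_1\leq\ep/4.
\]
Let $C=\max\{B,q_1!\}$, and let $n$ not be of the form $qp^m$ with $p,q\leq C$. Then, for each prime $p\leq B$, the number $n$ is divisible by a power of some other prime that is at least $q_1$.

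Fix $\overline G$ of degree $N=n/b$ as in Lemma~\ref{Lem:Top}. We may assume that it is a quotient of a minimally transitive group of degree $n$. The bounds of Lemma~\ref{Lem:Cocycles} then hold for $Z^1(\overline G,S)$. By~\eqref{Eqn:Complete}, it suffices to show that at most $2^{(\ep/2)n\log(n)+O(n)}$ subgroups $G_1$ of $S_b\wr\overline G$ are minimal subject to mapping onto $\overline G$.

Let $L\leq S_b$ be the group induced on a block by its stabilizer in $G_1$, and let $Q$ be the Fitting subgroup of $L$. After conjugating by an element of $S_b^N$, we have $G_1\leq L\wr\overline G$. By minimality, $G_1\cap L^N\leq\Phi(G_1)$. This intersection is therefore nilpotent and lies in $Q^N$. So the image of $G_1$ in $(L/Q)\wr\overline G$ is a complement to the base group. Up to conjugacy by the base group, such a complement is determined by a homomorphism from a point stabilizer of $\overline G$ to $L/Q$. As every subgroup of $S_N$ is $N$-generated~\cite[Lemma~5.2]{MN}, there are at most $|L|^{2N}$ complements. At a cost of $2^{O(n)}$, we may thus fix $L$ and the group $Y=G_1Q^N$.

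The chief factors $V$ of $L$ below $Q$ give a normal series of $Y$ in $Q^N$ with factors $V^N$. These are centralized by $Q^N$, and so are modules for $Y/Q^N\cong\overline G$. Refine the series to a $Y$-chief series $Q^N=J_0>\cdots>J_r=1$, with factors $S_i=J_{i-1}/J_i$.

Each $G_1J_i/J_i$ is minimal subject to mapping onto $\overline G$. Given $G_1J_{i-1}$, the group $G_1J_i/J_i$ is either the whole of $G_1J_{i-1}/J_i$ or a complement to $S_i$ in it, and the first case occurs only if there is no complement. The number of choices is therefore at most $|Z^1(G_1J_{i-1}/J_{i-1},S_i)|$. This equals $|Z^1(\overline G,S_i)|$. Indeed, a cocycle that was nonzero on the kernel of the map to $\overline G$ would have as its zero set a proper subgroup mapping onto $\overline G$. Hence there are at most $\prod_i|Z^1(\overline G,S_i)|$ groups $G_1$ for the given $Y$.

We have $\sum_i\log(|S_i|)\leq\ell N$. In particular, at most $\ell N/\log(s)$ of the factors have order greater than $s$. By Lemma~\ref{Lem:Cocycles}, these contribute at most $(\ep/4)n\log(n)+O(n)$ to the logarithm of the product.

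Now let $S$ be a factor of order at most $s$ and of characteristic $p$, so that $p\leq B$. Take a prime $p'\neq p$ such that the $p'$-power part of $n$ is at least $q_1$, and let $R$ be a Sylow $p'$-subgroup of $\Cen_{\overline G}(S)$ for this prime. The centralizer has index at most $s!$, so every orbit of $R$ on the $N$ blocks has length at least $q_1/(B\,s!)$. By Maschke's theorem, the multiplicity of $S$ in a factor $V^N$ of characteristic $p$ is at most
\[
\dim(\Cen_{V^N}(R))\leq\dim(V)\,B\,s!\,N/q_1.
\]
So at most $\ell B\,s!\,N/q_1$ of the $S_i$ are isomorphic to $S$. Since $\sum_S\delta(S)\leq\log(n)$, the factors of order at most $s$ contribute at most
\[
O(n)+\frac{\ell B\,s!\,N}{q_1}\log(s)\log(n)\leq\frac{\ep}{4}\,n\log(n)+O(n).
\]
This gives the required bound.
\end{proof}

\begin{proof}[\bf\textup{Proof of Theorem~\ref{Thm:Main}(\ref{Main:b})}]
Let $C$ be given by Theorem~\ref{Thm:Degrees}\eqref{Deg:b} for $\ep=1/2$. The degrees not covered by that statement fall into finitely many sequences $qp^m$, and we may take $q$ coprime to $p$. Theorem~\ref{Thm:Degrees}\eqref{Deg:a} applies to each sequence, and $1/p\leq1/2$. This proves the bound on $f(n)$. The bound on $f^*(n)$ follows from $f^*(n)\leq n!f(n)$.
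\end{proof}

\section{Concluding remarks}\label{Sec:Remark}

Theorem~\ref{Thm:pGroups} needs some restriction on the number of orbits. Let $n$ be divisible by $4$ and let $d=\lfloor\log(n)\rfloor$. Every $d$-generated subgroup of the intransitive group $D_8^{n/4}\leq S_n$ has order $2^{O(d^2)}$. Hence there are at least $8^{dn/4}2^{-O(d^3)}=2^{(3/4-o(1))dn}$ such subgroups.

Theorems~\ref{Thm:Main} and~\ref{Thm:Degrees} determine $\log(f(n))$ up to an error $o(n\log(n))$, except along the sequences $n=qp^m$ with $p$ and $q>1$ fixed and coprime. For these we have proved only the bounds in Theorem~\ref{Thm:Degrees}\eqref{Deg:a}.

\begin{question}
Fix a prime $p$ and an integer $q>1$ coprime to $p$. Does $\log(f(n))/(n\log(n))$ converge along $n=qp^m$, and if so, to what limit?
\end{question}

\begin{question}
For $n=2^m$, what is the order of magnitude of the difference $\log(f(n))-n\log(n)/2$?
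\end{question}

\begin{thebibliography}{99}

\bibitem{AG} M.~Aschbacher and R.~Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} 90 (1984), 446--460.

\bibitem{BS} L.~Babai and V.~T.~S\'os, Sidon sets in groups and induced subgraphs of Cayley graphs, \emph{European J. Combin.} 6 (1985), 101--114.

\bibitem{BTK} N.~G.~de Bruijn, C.~van Ebbenhorst Tengbergen and D.~Kruyswijk, On the set of divisors of a number, \emph{Nieuw Arch. Wiskunde (2)} 23 (1951), 191--193.

\bibitem{BKR} R.~M.~Bryant, L.~G.~Kov\'acs and G.~R.~Robinson, Transitive permutation groups and irreducible linear groups, \emph{Quart. J. Math. Oxford (2)} 46 (1995), 385--407.

\bibitem{CM} A.~Cohen and G.~Moshkovitz, Structure vs.\ randomness for bilinear maps, arXiv:2102.04657.

\bibitem{EWW} R.~Eldan, A.~Wigderson and P.~Wu, An optimal ``it ain't over till it's over'' theorem, \emph{Proc. 55th ACM Symposium on Theory of Computing}, 2023.

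\bibitem{FKG} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971), 89--103.

\bibitem{Gaschutz} W.~Gasch\"utz, Zu einem von B.~H. und H.~Neumann gestellten Problem, \emph{Math. Nachr.} 14 (1955), 249--252.

\bibitem{HS} J.~Heintz and C.-P.~Schnorr, Testing polynomials which are easy to compute, in \emph{Logic and Algorithmic}, Monogr. Enseign. Math. 30, 1982, 237--254.

\bibitem{JZP} A.~Jaikin-Zapirain and L.~Pyber, Random generation of finite and profinite groups and group enumeration, \emph{Ann. of Math. (2)} 173 (2011), 769--814.

\bibitem{KMZ} S.~Kopparty, G.~Moshkovitz and J.~Zuiddam, Geometric rank of tensors and subrank of matrix multiplication, arXiv:2002.09472.

\bibitem{KP} L.~G.~Kov\'acs and C.~E.~Praeger, Finite permutation groups with large abelian quotients, \emph{Pacific J. Math.} 136 (1989), 283--292.

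\bibitem{Maroti} A.~Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{MN} A.~McIver and P.~M.~Neumann, Enumerating finite groups, \emph{Quart. J. Math. Oxford (2)} 38 (1987), 473--488.

\bibitem{NV} P.~M.~Neumann and M.~R.~Vaughan-Lee, An essay on BFC groups, \emph{Proc. London Math. Soc. (3)} 35 (1977), 213--237.

\bibitem{Pyber} L.~Pyber, Asymptotic results for permutation groups, in \emph{Groups and Computation (New Brunswick, 1991)}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 11, Amer. Math. Soc., 1993, 197--219.

\bibitem{PS} L.~Pyber and A.~Shalev, Asymptotic results for primitive permutation groups, \emph{J. Algebra} 188 (1997), 103--124.

\bibitem{SX} N.~Su and B.~Xia, Almost all vertex-transitive graphs and digraphs are Cayley, arXiv:2611.23641.

\bibitem{Tracey} G.~M.~Tracey, Generating minimally transitive permutation groups, \emph{J. Algebra} 460 (2016), 380--386.

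\bibitem{XZ} B.~Xia and S.~Zheng, Asymptotic enumeration of minimally transitive permutation groups, arXiv:2608.25792.

\end{thebibliography}

\end{document}
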